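# Model structures on complexes without exact filtered colimits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cisinski and Déglise attach to each set of generators of a Grothendieck category a model structure on unbounded complexes whose weak equivalences are the quasi-isomorphisms. We give a necessary and sufficient condition for this model structure to exist over any locally presentable abelian category, and more generally over a presentable exact category. It exists for every set of generators if and only if coproducts are exact. Allowing complexes as generators, we show that exactness of products is equivalent to the existence of K-projective resolutions, and to the existence of a model structure with all objects fibrant. No projective objects are needed. Finally, we construct locally presentable abelian categories whose derived categories lack both coproducts and products, and so admit no model at all.

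## 1. Known and new results

Write AB4, AB4\* and AB5 for exactness of coproducts, products and filtered colimits.

### Previous work

The main theorem of Cisinski–Déglise [CD, Theorem 1.7 and Remark 1.15] concerns a Grothendieck category $\mathcal A$ with a set of generators $\mathcal G$. It gives a proper cellular model structure on $\mathrm{Ch}(\mathcal A)$. The weak equivalences are the quasi-isomorphisms, the cofibrations are generated by the sphere-to-disk inclusions on $\mathcal G$, and the fibrant objects are the $\mathcal G$-local complexes.

The strongest general existence results I know follow two lines.

* **Exactness of transfinite colimits.** Gillespie [G1, G2] works in Grothendieck categories. Saorín–Šťovíček [SS] and Šťovíček [St] treat exact categories in which inflations are closed under transfinite composition. Kelly [K2] constructs flat model structures over locally presentable exact categories with exact filtered colimits.
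* **Enough projectives.** After work including [CH, K1], Positselski–Šťovíček [PS1] constructed the projective model structure, and hence K-projective resolutions, for every locally presentable abelian category with a projective generator.

For an arbitrary locally presentable abelian category, [PS1] proves that $D(\mathcal A)$ has Hom sets. Its introduction remarks that the model category methods used there "do not seem to be applicable" in that generality. This is the case studied here.

### Definitions

By a *presentable exact category* I mean a locally presentable additive category $\mathcal A$ with a Quillen exact structure satisfying one size condition. The conflations must form an accessible, accessibly embedded full subcategory of the category of diagrams $X\to Y\to Z$. Every locally presentable abelian category is an example, since exactness is the invertibility of maps built from finite limits and colimits. In the exact setting, AB4 and AB4\* refer to conflations.

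Write $K=K(\mathcal A)$ for the homotopy category and $D=D(\mathcal A)$ for the derived category. Write $\mathrm{Hom}^\bullet$ for the Hom complex and $CX$ for the cone of $1_X$. Let $\mathcal S$ be a set of complexes.

* $\mathcal S^\perp$ consists of the complexes $Y$ with $\mathrm{Hom}^\bullet(S,Y)$ acyclic for all $S\in\mathcal S$. The set $\mathcal S$ is *generating* if every complex in $\mathcal S^\perp$ is acyclic.
* $I_{\mathcal S}=\{S[n]\to C(S[n]) : S\in\mathcal S,\ n\in\mathbb Z\}$. The *$\mathcal S$-cofibrations* are the retracts of relative $I_{\mathcal S}$-cell complexes.
* A chain map $p$ is *$\mathcal S$-surjective* if $\mathrm{Hom}^\bullet(S,p)$ is surjective for all $S\in\mathcal S$.
* $Y$ is *$\mathcal S$-local* if $\mathrm{Hom}_K(S,Y[n])\to\mathrm{Hom}_D(S,Y[n])$ is bijective for all $S\in\mathcal S$ and all $n$.
* A *descent structure* $(\mathcal S,\mathcal H)$ consists of a generating set $\mathcal S$ and a set $\mathcal H$ of acyclic $\mathcal S$-cofibrant complexes such that every complex in $\mathcal H^\perp$ is $\mathcal S$-local.

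For a set of objects placed in degree zero, these are the notions of [CD], where the complexes in $\mathcal H^\perp$ are called $\mathcal H$-flasque. A model structure on $\mathrm{Ch}(\mathcal A)$ is *dg* if it is enriched, in the standard way, over the projective model structure on $\mathrm{Ch}(\mathbb Z)$.

### Results

**Theorem A.** *Let $\mathcal A$ be a presentable exact category and $\mathcal S$ a generating set of complexes. Then $\mathcal S$ is part of a descent structure, and the following are equivalent.*

1. *The $\mathcal S$-cofibrations and quasi-isomorphisms are the cofibrations and weak equivalences of a model structure on $\mathrm{Ch}(\mathcal A)$.*
2. *Every coproduct of acyclic $\mathcal S$-cofibrant complexes is acyclic.*
3. *Every complex admits a quasi-isomorphism to an $\mathcal S$-local complex.*

*In that case this **$\mathcal S$-model structure** is combinatorial, cellular, proper, stable and dg, and $D(\mathcal A)$ is well generated. The fibrations are the $\mathcal S$-surjections with $\mathcal S$-local kernel. For every descent structure $(\mathcal S,\mathcal H)$, the fibrant complexes, the $\mathcal S$-local complexes and the complexes in $\mathcal H^\perp$ coincide.*

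*Conversely, if $\mathrm{Ch}(\mathcal A)$ has any dg model structure whose weak equivalences are the quasi-isomorphisms, then some generating set $\mathcal S$ satisfies 1–3.*

**Theorem B.** *Let $\mathcal A$ be a presentable exact category.*

(i) *The $\mathcal G$-model structure exists for every set of generators $\mathcal G$ of $\mathcal A$ if and only if $\mathcal A$ satisfies AB4.*

(ii) *The following are equivalent:*

* (a) *$\mathcal A$ satisfies AB4\*;*
* (b) *every complex has a K-projective resolution;*
* (c) *$\mathrm{Ch}(\mathcal A)$ has a model structure whose weak equivalences are the quasi-isomorphisms and in which every object is fibrant.*

*The structure in (c) can be chosen as in Theorem A. In particular, either AB4 or AB4\* implies that $D(\mathcal A)$ is well generated.*

**Theorem C.** *For every infinite regular cardinal $\kappa$ there is a locally presentable abelian category $\mathcal A$ such that:*

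* *products and coproducts of fewer than $\kappa$ objects are exact in $\mathcal A$;*
* *for some $E\in\mathcal A$, the coproduct of $\kappa$ copies of $E$ does not exist in $D(\mathcal A)$;*
* *some family of $\kappa^+$ objects has no product in $D(\mathcal A)$.*

*Hence $D(\mathcal A)$ is not the homotopy category of any model category.*

Theorem B(i) weakens AB5 to AB4 in the theorem of [CD], keeps all its conclusions, and shows that AB4 is necessary. Theorem B(ii) replaces the projective generator in the resolution theorem of [PS1] by the necessary condition AB4\*. To my knowledge this is new even for Grothendieck categories. Theorem C shows that local presentability alone is insufficient, even with exactness of products and coproducts up to any prescribed size.

### Standard facts used

A complex $X$ is acyclic when every $X^{n-1}\to Z^nX$ is a deflation. Since $\mathcal A$ is idempotent complete, the acyclic complexes form a thick subcategory of $K$, closed under isomorphism. For the same reason, if $gf$ is a deflation then so is $g$ [Bü, §§7, 10]. A morphism of $K$ vanishes in $D$ exactly when it factors through an acyclic complex. Finally, $\mathrm{Ch}(\mathcal A)$ is locally presentable, so the small object argument applies to every set of maps.

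## 2. Cell complexes

In §§2–5, $\mathcal A$ is a presentable exact category. The first lemma is standard relative homological algebra; compare [CH].

**Lemma 1.** *Let $\mathcal U$ be a set of complexes.*

(a) *A map is $I_{\mathcal U}$-injective if and only if it is $\mathcal U$-surjective with kernel in $\mathcal U^\perp$.*

(b) *Let $P$ be $\mathcal U$-cofibrant. Then $\mathrm{Hom}^\bullet(P,p)$ is surjective for every $\mathcal U$-surjection $p$, and $\mathrm{Hom}^\bullet(P,F)$ is acyclic for every $F\in\mathcal U^\perp$.*

(c) *The $\mathcal U$-cofibrations are the degreewise split monomorphisms with $\mathcal U$-cofibrant cokernel. The $\mathcal U$-cofibrant complexes include $\mathcal U$ and are closed under shifts, cones and coproducts.*

*Proof.* (a) Chain maps $U[n]\to X$ correspond to cocycles of $\mathrm{Hom}^\bullet(U,X)$. Chain maps $C(U[n])\to X$ correspond to arbitrary homogeneous elements, and restriction is the differential up to sign. So $p$ is $I_{\mathcal U}$-injective exactly when every $\mathrm{Hom}^\bullet(U,p)$ lifts against the sphere-to-disk inclusions of $\mathrm{Ch}(\mathbb Z)$. This means that it is surjective with acyclic kernel [Ho, §2.3].

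(b) The pushout of $U[n]\to C(U[n])$ along $f:U[n]\to X$ is $X\to\mathrm{Cone}(f)$. Hence, on underlying graded objects, a relative cell complex has the form
$$X\longrightarrow X\oplus\bigoplus_\alpha U_\alpha[n_\alpha+1].\tag{1}$$
So the graded object $P$ is a retract of a coproduct of shifts of members of $\mathcal U$. This gives the first assertion.

If $F\in\mathcal U^\perp$, the projection $C(F[-1])\to F$ is $I_{\mathcal U}$-injective by (a). Thus every chain map $P\to F$ factors through a contractible complex. The same holds for all shifts of $F$.

(c) By (1), a cofibration is a degreewise split monomorphism. Its cokernel is cofibrant because cofibrations are stable under pushout.

Conversely, let $i:X\to Y$ be a degreewise split monomorphism with cofibrant cokernel $P$. Consider a lifting problem for $i$ against an $I_{\mathcal U}$-injective map $p$. By (b) it has a solution $l$ in graded objects. Then $dl-ld$ defines a $1$-cocycle of $\mathrm{Hom}^\bullet(P,\ker p)$. By (b) this is the differential of some $m$, and $l-m$ is a solution in complexes. So $i$ is a cofibration.

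The last sentence follows, using that $U$ is the cokernel of $U[-1]\to C(U[-1])$. ∎

The next lemma replaces AB5. Statements of this kind can be obtained from the theory of well generated categories; compare the generation theorem in [PS1]. Here is a direct proof.

**Lemma 2.** *Let $\mathcal L$ be a class of complexes closed under homotopy equivalence, shifts, cones and coproducts. Let $(X_\alpha)_{\alpha\le\lambda}$ be a continuous chain with $X_0=0$. Suppose each $X_\alpha\to X_{\alpha+1}$ is a degreewise split monomorphism with cokernel $P_\alpha\in\mathcal L$. Then $X_\lambda\in\mathcal L$.*

*Proof.* Degreewise split short exact sequences give triangles in $K$, so $\mathcal L$ is closed under such extensions. If $F_0\to F_1\to\cdots$ are degreewise split monomorphisms, the telescope sequence
$$0\to\bigoplus F_n\to\bigoplus F_n\to\operatorname{colim}F_n\to0$$
is degreewise split. So $\mathcal L$ is closed under these countable colimits.

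By induction we may assume that $\lambda$ is a nonzero limit ordinal and that $X_\alpha\in\mathcal L$ for $\alpha<\lambda$. For a diagram of complexes $Y=(Y_\alpha)_{\alpha<\lambda}$, form the bar complex
$$B_n(Y)=\bigoplus_{\alpha_0<\dots<\alpha_n<\lambda}Y_{\alpha_0}\qquad(n\ge0).$$
Its differential is the alternating sum of the maps omitting an index, where omitting $\alpha_0$ uses $Y_{\alpha_0}\to Y_{\alpha_1}$. Let $B(Y)$ be its direct sum totalization, and put
$$\Phi(Y)=\mathrm{Cone}\big(B(Y)\to\operatorname{colim}Y\big).$$
Let $X=(X_\alpha)_{\alpha<\lambda}$. Filtering by $n$ shows that $B(X)\in\mathcal L$. It therefore suffices to prove that $\Phi(X)$ is contractible.

For $\beta\le\lambda$ define a diagram $X^{(\beta)}$ by $X^{(\beta)}_\alpha=X_{\min(\alpha,\beta)}$. These diagrams form a continuous chain from $0$ to $X$. A graded retraction $X_{\beta+1}\to X_\beta$ splits $X^{(\beta)}\to X^{(\beta+1)}$ as a map of diagrams of graded objects. The cokernel $Y^{(\beta)}$ is zero for $\alpha\le\beta$, and is constant with value $P_\beta$ for $\alpha>\beta$. Hence
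$$0\to\Phi(X^{(\beta)})\to\Phi(X^{(\beta+1)})\to\Phi(Y^{(\beta)})\to0\tag{2}$$
is degreewise split.

The last term is $P_\beta$ tensored with the augmented chain complex of the full simplex on the nonempty set $\{\alpha:\beta<\alpha<\lambda\}$. It is therefore contractible, so (2) splits as a sequence of complexes. Since $\Phi$ preserves colimits, $\Phi(X)\cong\bigoplus_{\beta<\lambda}\Phi(Y^{(\beta)})$, which is contractible. ∎

## 3. Descent structures always exist

A set of objects $\mathcal G$ is generating in the sense of §1 if and only if it is a set of generators, meaning that each canonical map $q_X:\bigoplus_{E\in\mathcal G,\,E\to X}E\to X$ is a deflation. Indeed, the three-term complex $\ker q_X\to\bigoplus E\to X$ lies in $\mathcal G^\perp$, which gives one direction. Conversely, if $Y\in\mathcal G^\perp$, then $q_{Z^nY}$ factors through $Y^{n-1}\to Z^nY$.

**Lemma 3.**

(a) *For each complex $X$ there is a set of chain maps $X\to N_j$, with $N_j$ acyclic, such that every chain map from $X$ to an acyclic complex factors through one of them.*

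(b) *There is a set of objects $\mathcal G_0$ such that, for any quasi-isomorphisms $P_E\to E$ $(E\in\mathcal G_0)$, the set $\{P_E\}$ is generating.*

*Proof.* (a) Accessible, accessibly embedded subcategories are stable under preimage by accessible functors and under small intersections. Their inclusions satisfy the solution set condition [AR, 2.37, 2.45, 2.50]. Apply this to the conflations and the accessible functors $Y\mapsto(Z^nY\to Y^n\to Z^{n+1}Y)$.

(b) Choose $\lambda$ such that $\mathcal A$ is locally $\lambda$-presentable and conflations are closed under $\lambda$-filtered colimits. Let $\mathcal G_0$ represent the $\lambda$-presentable objects. Let $Y\in\{P_E\}^\perp$, and let $z:E\to Z^0Y$ with $E\in\mathcal G_0$.

The composite $P_E\to E\to Y$ is null-homotopic. So $z$ factors up to homotopy through the acyclic complex $N=\mathrm{Cone}(P_E\to E)$. It follows that $z$ lifts to $Y^{-1}$ after composition with the deflation $E\times_{Z^0N}N^{-1}\to E$. Hence $E\times_{Z^0Y}Y^{-1}\to E$ is a deflation.

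Write $Z^0Y$ as a $\lambda$-filtered colimit of such objects $E$. Pullbacks commute with this colimit. So $Y^{-1}\to Z^0Y$ is a $\lambda$-filtered colimit of deflations, and is a deflation. The same argument applies in every degree. ∎

**Lemma 4.** *Let $\mathcal S$ be generating and let $p$ be $\mathcal S$-surjective. Then $\ker p\to\mathrm{Cone}(p)[-1]$ is a quasi-isomorphism. In particular, $I_{\mathcal S}$-injective maps are quasi-isomorphisms.*

*Proof.* Each functor $\mathrm{Hom}^\bullet(S,-)$ turns this map into a quasi-isomorphism, so its cone lies in $\mathcal S^\perp$. The last assertion follows from Lemma 1(a). ∎

**Lemma 5.** *Every generating set $\mathcal S$ is part of a descent structure.*

*Proof.* For each $S\in\mathcal S$ take the maps $S\to N_j$ of Lemma 3(a). Choose $I_{\mathcal S}$-injective maps $H_j\to N_j$ with $H_j$ cofibrant. By Lemma 4, $H_j$ is acyclic. Since $S$ is cofibrant, $S\to N_j$ lifts to $H_j$. Let $\mathcal H$ be the set of all these $H_j$. Then every map from a member of $\mathcal S$ to an acyclic complex factors through a member of $\mathcal H$.

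Let $Y\in\mathcal H^\perp$. A map $S\to Y$ that vanishes in $D$ factors in $K$ through a member of $\mathcal H$, so it vanishes in $K$.

Now write a morphism $S\to Y$ of $D$ as $fs^{-1}$, where $s:S'\to S$ is a quasi-isomorphism. Factor $S\to\mathrm{Cone}(s)$ through $u:S\to H$ with $H\in\mathcal H$, and form a triangle
$$S''\xrightarrow{t}S\xrightarrow{u}H\to S''[1].$$
Then $t$ is a quasi-isomorphism, and $t=st'$ in $K$ for some $t'$. Since $\mathrm{Hom}_K(H[-1],Y)=0$, we have $ft'=gt$ for some $g:S\to Y$. Thus $fs^{-1}=g$ in $D$. As $\mathcal H^\perp$ is closed under shifts, $Y$ is local. ∎

## 4. Proof of Theorem A

**1 ⇒ 2.** Trivial cofibrations are closed under coproducts.

**2 ⇒ 1 and 3.** Let $(\mathcal S,\mathcal H)$ be any descent structure; one exists by Lemma 5. Put
$$\mathcal H'=\mathcal H\cup\{CS:S\in\mathcal S\},\qquad I=I_{\mathcal S},\qquad J=I_{\mathcal H'}.$$
We have $\mathcal H'^\perp=\mathcal H^\perp$. By Lemma 1(b), $\mathcal H'$-surjectivity is the same as $\mathcal S$-surjectivity. So Lemma 1(a) gives
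$$J\text{-inj}=\{\mathcal S\text{-surjections with kernel in }\mathcal H^\perp\}.\tag{3}$$

The class $W$ of quasi-isomorphisms is closed under retracts and has the two-out-of-three property. By the recognition theorem [Ho, 2.1.19], it suffices to prove
$$J\text{-cell}\subseteq W\cap I\text{-cof},\qquad I\text{-inj}=W\cap J\text{-inj}.$$

Lemma 1(c) gives $J\subseteq I\text{-cof}$. Let $\mathcal L$ consist of the complexes homotopy equivalent to an acyclic $\mathcal S$-cofibrant complex. It contains $\mathcal H'$ and is closed under shifts and cones. By condition 2 it is closed under coproducts. A relative $J$-cell complex is a degreewise split monomorphism, and its cokernel is filtered as in Lemma 2 by shifts of members of $\mathcal H'$. The cokernel therefore lies in $\mathcal L$, so the map is a quasi-isomorphism. This proves the inclusion.

For the equality, Lemma 4 and $J\subseteq I\text{-cof}$ give $I\text{-inj}\subseteq W\cap J\text{-inj}$. Conversely, let $p\in W\cap J\text{-inj}$. Its kernel is local by (3) and acyclic by Lemma 4. Hence it lies in $\mathcal S^\perp$, and $p$ is $I$-injective by Lemma 1(a).

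We obtain a combinatorial model structure with fibrations (3). Its fibrant objects lie in $\mathcal H^\perp$, so fibrant replacement proves condition 3.

**3 ⇒ 2.** We claim that
$$\mathrm{Hom}_K(H,Y)=0\quad\text{for $H$ acyclic and cofibrant, and $Y$ local.}\tag{4}$$
Given $f:H\to Y$, compose $Y\to\mathrm{Cone}(f)$ with a quasi-isomorphism to a local complex $Y'$. The result $Y\to Y'$ is a quasi-isomorphism of local complexes, so its cone lies in $\mathcal S^\perp$. By Lemma 1(b), $\mathrm{Hom}_K(H,Y)\to\mathrm{Hom}_K(H,Y')$ is bijective. It kills $f$, which proves (4).

Now let the $H_i$ be acyclic and cofibrant. Choose a quasi-isomorphism $\bigoplus H_i\to Y$ with $Y$ local. By (4) it is null-homotopic, so $\bigoplus H_i$ is acyclic.

**Fibrations.** Assume conditions 1–3. By (4), every local complex lies in $\mathcal H^\perp$. Together with (3), this gives the stated descriptions of fibrations and fibrant objects.

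**Properness.** A cofibration and any pushout of it are degreewise split monomorphisms with the same cokernel. A fibration and any pullback of it are $\mathcal S$-surjections with the same kernel. In each case we get a morphism of triangles in $D$, using Lemma 4 in the second case. If the pushout or pullback is taken along a quasi-isomorphism, two components of this morphism are invertible. Hence so is the third.

**Enrichment and stability.** Let $i$ be a cofibration with cokernel $P$. Its pushout products with $\mathbb Z[n]\to C(\mathbb Z[n])$ and with $0\to C(\mathbb Z[n])$ are degreewise split monomorphisms. Their cokernels are $P[n+1]$ and $C(P[n])$ respectively. By Lemma 1(c), the pushout product axiom holds, so the structure is dg. Suspension is therefore the shift, and the structure is stable.

The homotopy category of a stable combinatorial model category is well generated ([Rs]; see also [PS2, Proposition 5.12]). So $D(\mathcal A)$ is well generated.

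**Cellularity** (in the sense of [Hi]). All objects are small. Cofibrations are effective monomorphisms because they are degreewise split. Choose an uncountable regular $\lambda$ such that all terms of all members of $\mathcal S$ are $\lambda$-presentable. By (1), a map from $S[n]$ or $C(S[n])$ to a relative cell complex involves fewer than $\lambda$ cells. By induction on the attaching stage, each cell lies in a subcomplex with fewer than $\lambda$ cells. So the map factors through such a subcomplex. This is the required compactness condition.

**The converse.** Let $\mathcal M$ be a dg model structure whose weak equivalences are the quasi-isomorphisms. Choose $\mathcal M$-cofibrant replacements $P_E\to E$ for $E\in\mathcal G_0$. The set $\mathcal S=\{P_E\}$ is generating by Lemma 3(b). Since $\mathcal M$ is dg, the maps in $I_{\mathcal S}$ are $\mathcal M$-cofibrations. So acyclic $\mathcal S$-cofibrant complexes are trivially cofibrant in $\mathcal M$, and condition 2 follows. ∎

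## 5. Proof of Theorem B, and applications

Conflations are three-term acyclic complexes, and acyclic complexes are spliced from conflations. So AB4 says exactly that acyclic complexes are closed under coproducts, and AB4\* says the same for products.

**(i)** AB4 implies condition 2 of Theorem A for every generating set. Conversely, take a family of conflations, and let $\mathcal G$ consist of $\mathcal G_0$ and all their terms. Each conflation is a bounded complex with terms in $\mathcal G$, so it is $\mathcal G$-cofibrant. If the $\mathcal G$-model structure exists, condition 2 says that their coproduct is a conflation.

**(ii), (a) ⇒ (b).** The idempotent argument below is the dual of an argument of Neeman [N2, §1]. We work in $K$.

Call $u:X\to N$ a *weak reflection* if $N$ is acyclic and every map from $X$ to an acyclic complex factors through $u$. Every $X$ has one: take the product of the maps in Lemma 3(a), and use AB4\*.

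Choose a triangle $X\xrightarrow{u}N\xrightarrow{v}Z\to X[1]$ and a weak reflection $w:Z\to N'$. Then choose a triangle
$$F\xrightarrow{g}N\xrightarrow{wv}N'\to F[1].$$
The complex $F$ is acyclic. Since $wvu=0$, we have $u=gu'$ for some $u':X\to F$. In turn $u'=hu$ for some $h:N\to F$. Put $e=gh$, so that $eu=u$.

Suppose $M$ is acyclic and $\varphi:N\to M$ satisfies $\varphi u=0$. Then $\varphi$ factors through $v$, and hence through $wv$. Thus
$$\varphi u=0\ \Longrightarrow\ \varphi e=0.\tag{5}$$
Taking $\varphi=1-e$ shows that $e$ is idempotent. Idempotents split in a triangulated category with countable coproducts [N1, 1.6.8]. So $e=ir$ with $ri=1_{N_0}$, where $N_0$ is acyclic.

For acyclic $M$, consider the map
$$\mathrm{Hom}_K(N_0,M)\to\mathrm{Hom}_K(X,M),\qquad\chi\mapsto\chi ru.$$
It is surjective because $u=iru$. If $\chi ru=0$, then (5) gives $\chi=\chi rei=0$, so it is injective. Form a triangle $P\to X\xrightarrow{ru}N_0\to P[1]$. Then $\mathrm{Hom}_K(P,M)=0$ for all acyclic $M$. So $P\to X$ is a K-projective resolution.

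**(b) ⇒ (c).** Let $\mathcal S$ consist of K-projective resolutions of the objects of $\mathcal G_0$. It is generating by Lemma 3(b), and every complex is $\mathcal S$-local. Apply Theorem A.

**(c) ⇒ (a).** A complex $N$ is acyclic exactly when $N\to0$ is a trivial fibration. Trivial fibrations are closed under products. ∎

The monoidal theorem [CD, Corollary 2.6 and Proposition 2.8] extends as well.

**Corollary.** *Let $\mathcal A$ be a closed symmetric monoidal presentable exact category satisfying AB4. Let $\mathcal G$ be a set of generators that contains the unit and is closed under $\otimes$. Assume $E\otimes-$ is exact for each $E\in\mathcal G$. Then the $\mathcal G$-model structure is monoidal and satisfies the monoid axiom.*

*Proof.* Apply Lemma 2 to the class of complexes $P$ for which $P\otimes-$ preserves acyclicity. This class contains $\mathcal G$ and is closed under retracts, so it contains every cofibrant complex.

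Let $H$ be acyclic and cofibrant, and let $P\to X$ be a cofibrant replacement of any complex $X$. Then $P\otimes H\to X\otimes H$ is a quasi-isomorphism with acyclic source. Hence $X\otimes H$ is acyclic.

The pushout product of cofibrations with cokernels $P$ and $P'$ is a degreewise split monomorphism with cokernel $P\otimes P'$. It is a cofibration when both maps lie in $I_{\mathcal G}$, and hence in general [Ho, 4.2.4]. It is trivial if $P$ or $P'$ is acyclic. The unit is cofibrant.

Finally, tensoring a trivial cofibration with any complex gives a degreewise split monomorphism with acyclic cokernel. Such maps are stable under pushout. By Lemma 2 and AB4, they are stable under transfinite composition. This is the monoid axiom. ∎

**Example 1 (AB4 without AB5 or enough projectives).** Let $\mathcal P$ be the locally presentable abelian category of Ext-$p$-complete abelian groups. It is an exact reflective subcategory of $\mathrm{Ab}$, with reflector $\mathrm{Ext}^1(\mathbb Z/p^\infty,-)$. For $M_i\in\mathcal P$, the ordinary direct sum satisfies
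$$\mathrm{Hom}(\mathbb Z/p^\infty,\textstyle\bigoplus M_i)\subseteq\prod\mathrm{Hom}(\mathbb Z/p^\infty,M_i)=0.$$
So $\mathcal P$ satisfies AB4.

Let $\mathcal A$ be the category of comodules in $\mathcal P$ over the coalgebra of continuous functions $\mathbb Z_p\to\mathbb Z_p$. In the Mahler basis $(x_n)$, the associated comonad is $M\mapsto\coprod_{n\ge0}Mx_n$, with $\Delta x_n=\sum_{i+j=n}x_i\otimes x_j$. It is exact and preserves colimits. So $\mathcal A$ is locally presentable abelian and satisfies AB4, and Theorem B(i) applies.

Neither line of previous work in §1 applies to $\mathcal A$. First, the chain of trivial comodules $\mathbb Z/p\hookrightarrow\mathbb Z/p^2\hookrightarrow\cdots$ has colimit zero. Thus monomorphisms are not closed under transfinite composition.

Second, the objects killed by $p$ form a subcategory closed under products, equivalent to the $T$-power torsion $\mathbb F_p[T]$-modules. There the product of the surjections $\mathbb F_p[T]/T^n\to\mathbb F_p$ misses $(1,1,\dots)$. So $\mathcal A$ fails AB4\*, and therefore does not have enough projectives.

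**Example 2 (AB4\* without projectives).** Almost modules over a nondiscrete valuation ring of rank one form a Grothendieck category with AB4\* and no nonzero projective objects [Ro]. So the hypothesis of Theorem B(ii) is strictly weaker than the existence of a projective generator.

## 6. Proof of Theorem C

Put $\mu=\kappa^+$ and $k=\mathbb F_2$. We repeatedly use that any $\kappa$ ordinals below $\mu$ have an upper bound below $\mu$.

### The category

Let $\mathcal B$ be the category of quiver representations $M=(U,W,(a_i:U\to W)_{i<\mu})$, where $U$ and $W$ are $k$-vector spaces of cardinality at most $2^\kappa$, subject to two conditions:

* $M$ is *bounded* by some $\alpha<\mu$, meaning that $a_i=0$ for all $i\ge\alpha$;
* for each $u\in U$, we have $a_iu\ne0$ for fewer than $\kappa$ indices $i$.

This is an essentially small abelian category. Kernels, cokernels and coproducts of at most $\kappa$ objects are computed componentwise. A family $(M_t)$ of at most $\kappa$ objects has the product
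$$\Big(\big\{u\in\textstyle\prod U_t : a_iu\neq0\text{ for fewer than }\kappa\text{ indices }i\big\},\ \prod W_t\Big).\tag{6}$$
For fewer than $\kappa$ factors this is the componentwise product, because $\kappa$ is regular. So products and coproducts of fewer than $\kappa$ objects are exact in $\mathcal B$.

Define
$$\mathcal A=\mathrm{Ind}_\mu(\mathcal B^{\mathrm{op}}),$$
the category of functors $\mathcal B\to\mathrm{Set}$ preserving $\mu$-small limits. Write $M^\vee\in\mathcal A$ for the functor represented by $M$. Since $\mathcal B^{\mathrm{op}}$ has $\mu$-small colimits, the following standard facts hold [AR, Chapter 1].

* $\mathcal A$ is additive and locally $\mu$-presentable, and the objects $M^\vee$ are $\mu$-presentable.
* The full embedding $\mathcal B^{\mathrm{op}}\to\mathcal A$ preserves $\mu$-small colimits and all existing limits.
* In $\mathcal A$, $\mu$-filtered colimits commute with $\mu$-small limits.
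* Every family of at most $\kappa$ morphisms of $\mathcal A$ is a $\mu$-filtered colimit of such families in $\mathcal B^{\mathrm{op}}$.

Consider the comparison maps
$$\operatorname{coim}f\to\operatorname{im}f,\qquad \textstyle\bigoplus\ker f_t\to\ker\bigoplus f_t,\qquad\operatorname{coker}\prod f_t\to\prod\operatorname{coker}f_t,$$
where there are fewer than $\kappa$ indices $t$. They are invertible in $\mathcal B^{\mathrm{op}}$, and their formation commutes with $\mu$-filtered colimits. So they are invertible in $\mathcal A$. Thus $\mathcal A$ is abelian, and the first assertion of Theorem C holds.

We need one lifting property:

(L) *Given an epimorphism $Y\to Z$ in $\mathcal A$ and a map $M^\vee\to Z$, there is a monomorphism $M\to M'$ in $\mathcal B$ such that the composite $M'^\vee\to Z$ lifts to $Y$.*

To prove it, write $Y\times_ZM^\vee$ as a $\mu$-filtered colimit of objects $M_j^\vee$. The cokernels of the maps $M_j^\vee\to M^\vee$ have colimit zero. Since $M^\vee$ is $\mu$-presentable, its projection to one of these cokernels is zero. Take $M'=M_j$ for that index.

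### Resolutions of one object

For $\alpha<\mu$, let $V_\alpha\subseteq k^\mu$ consist of the vectors whose support lies in $\alpha$ and has cardinality less than $\kappa$. Put
$$L_\alpha=(V_\alpha,k,(\mathrm{pr}_i)_{i<\mu}),\qquad T_\alpha=(V_\alpha,0),\qquad E=(0,k)^\vee.$$
The exact sequences $0\to(0,k)\to L_\alpha\to T_\alpha\to0$ give complexes
$$R_\alpha=[\,T_\alpha^\vee\to L_\alpha^\vee\,]$$
in degrees $-1$ and $0$, with quasi-isomorphisms $R_\alpha\to E$. For $\alpha\le\beta$, the inclusion $V_\alpha\subseteq V_\beta$ gives a map $R_\beta\to R_\alpha$ over $E$.

**Lemma 6.**

(a) *A chain map $R_\alpha\to Y$ that vanishes in $D$ becomes null-homotopic on $R_\beta$ for all large $\beta<\mu$.*

(b) *Every morphism $E\to Y$ in $D$ is represented by a chain map $R_\beta\to Y$ for all large $\beta<\mu$.*

*Proof.* A morphism $M\to T_\beta$ is just a linear map $U\to V_\beta$. So $T_\beta$ is injective in $\mathcal B$. By (L), $T_\beta^\vee$ is projective in $\mathcal A$.

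If $M$ is bounded by $\beta$, each linear form $\varphi:W\to k$ extends uniquely to a morphism $M\to L_\beta$, by $u\mapsto(\varphi a_iu)_i$. Hence, given a monomorphism $L_\alpha\to M$, the inclusion $L_\alpha\to L_\beta$ extends over $M$ for large $\beta$. By (L), any map out of $L_\alpha^\vee$ therefore lifts through any given epimorphism after restriction to $L_\beta^\vee$, for large $\beta$.

(a) The map factors in $K$ through an acyclic complex, so we may assume $Y$ is acyclic. Write $f$ also for its restriction to $R_\beta$. For large $\beta$, the map $f^0:L_\beta^\vee\to Z^0Y$ lifts to $h^0:L_\beta^\vee\to Y^{-1}$. Then $f^{-1}-h^0d$ maps $T_\beta^\vee$ to $Z^{-1}Y$. By projectivity it lifts to $h^{-1}:T_\beta^\vee\to Y^{-2}$. The pair $(h^{-1},h^0)$ is a null-homotopy.

(b) Write the morphism as $s^{-1}f$, where $f:E\to Y'$ is a chain map and $s:Y\to Y'$ is a quasi-isomorphism. By (a), the composite $R_\beta\to E\to Y'\to\mathrm{Cone}(s)$ is null-homotopic for large $\beta$. So $R_\beta\to Y'$ factors through $s$ in $K$. ∎

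### Their coproducts do not stabilize

Let $\Sigma_\alpha$ be the coproduct in $\mathrm{Ch}(\mathcal A)$ of $\kappa$ copies of $R_\alpha$. Let $\pi_{\beta\alpha}:\Sigma_\beta\to\Sigma_\alpha$ be the transition maps. The summands give morphisms $j_{\alpha,t}:E\to\Sigma_\alpha$ in $D$ for $t<\kappa$, and $\pi_{\beta\alpha}j_{\beta,t}=j_{\alpha,t}$.

**Lemma 7.**

(a) *$H^{-1}(\pi_{\beta\alpha})$ is always an epimorphism. For $\beta=\alpha+\kappa$ it is not a monomorphism.*

(b) *If a morphism $f:\Sigma_\beta\to Y$ in $D$ satisfies $fj_{\beta,t}=0$ for all $t$, then $H^{-1}(f)=0$.*

*Proof.* (a) Let $F_\alpha\subseteq V_\alpha^\kappa$ consist of the families $(v_t)$ with $\left|\bigcup_t\operatorname{supp}v_t\right|<\kappa$. By (6), the $\kappa$-th power of $L_\alpha\to T_\alpha$ in $\mathcal B$ is $(F_\alpha,k^\kappa)\to(V_\alpha^\kappa,0)$. Therefore
$$H^{-1}(\Sigma_\alpha)=(V_\alpha^\kappa/F_\alpha,\,0)^\vee.$$
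The map $V_\alpha^\kappa/F_\alpha\to V_\beta^\kappa/F_\beta$ is injective, since $V_\alpha^\kappa\cap F_\beta=F_\alpha$. For $\beta=\alpha+\kappa$, it misses the class of the family of basis vectors $(e_{\alpha+t})_{t<\kappa}$. Indeed, after subtracting any element of $V_\alpha^\kappa$, the union of the supports still contains every $\alpha+t$. Passing to the opposite category proves (a).

(b) After composing with a quasi-isomorphism out of $Y$, we may assume $f$ is a chain map. By Lemma 6(a), its $\kappa$ components all become null-homotopic on a single $R_\gamma$. So $f\pi_{\gamma\beta}$ is null-homotopic. Since $H^{-1}(\pi_{\gamma\beta})$ is an epimorphism, $H^{-1}(f)=0$. ∎

### Conclusion

Suppose $D$ has either a coproduct of $\kappa$ copies of $E$ or a product of the family $(\Sigma_\beta)_{\beta<\mu}$. Call it $\Pi$. In either case the universal property gives morphisms
$$\iota_t:E\to\Pi\quad(t<\kappa),\qquad h_\beta:\Pi\to\Sigma_\beta\quad(\beta<\mu),\qquad\text{with }h_\beta\iota_t=j_{\beta,t}.$$
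By Lemma 6(b), all the $\iota_t$ are represented by chain maps out of a single $R_\alpha$. These assemble into $g:\Sigma_\alpha\to\Pi$ with $gj_{\alpha,t}=\iota_t$.

Put $\beta=\alpha+\kappa$. The endomorphism $1-h_\beta g\pi_{\beta\alpha}$ of $\Sigma_\beta$ kills every $j_{\beta,t}$. By Lemma 7(b) it vanishes on $H^{-1}$. So $H^{-1}(\pi_{\beta\alpha})$ has a left inverse, contradicting Lemma 7(a).

Thus neither the coproduct nor the product exists. The homotopy category of any model category has all small coproducts and products [Ho, 1.3.11]. This proves the last assertion of Theorem C. ∎

**What remains open.** Theorem A characterizes the existence of a dg model structure. I do not know whether the existence of coproducts in $D(\mathcal A)$ already implies that one exists.
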